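\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Signatures and Minimal Triangulations of 3--Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaco, Rubinstein and Tillmann proved that, for every $k\ge 2$, each of the manifolds $L(4k,2k-1)$ and $S^3/Q_{4k}$ has complexity $k$ and exactly one minimal triangulation. This paper gives a short, self-contained proof. The lower bound is the sum of two dimension counts for a quadratic form on the edges of a triangulation, and uniqueness follows from the Borsuk--Ulam theorem. No structure theory of minimal triangulations and no census is used.
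\end{abstract}

\maketitle

\section{Introduction}

The complexity of a closed 3--manifold counts the tetrahedra in its smallest triangulations. Here triangulations are pseudo-simplicial and may have any number of vertices. Jaco, Rubinstein and Tillmann determined the complexity of $L(2k,1)$ in \cite{JRT09}. In \cite{JRT11} they deduced the complexity and the minimal triangulations of two manifolds that it double covers, the lens space $L(4k,2k-1)$ and the generalised quaternionic space $S^3/Q_{4k}$. The purpose of this paper is to prove the second result directly.

The idea is as follows. A $\Z_2$--cocycle divides the edges of a triangulation of $L(2k,1)$ into even and odd ones. It also determines a quadratic form whose signature is $\pm(k-1)$, whatever the triangulation. The variables of the form are the even edges, so there must be many even edges. There must also be many odd edges, because one linear condition for each odd edge suffices to make the form isomorphic to its own negative. A triangulation lifted from one of the two quotients carries two natural cocycles. Counting even edges for one and odd edges for the other gives the sharp bound.

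\begin{proposition}\label{pro:bound}
Let $k\ge 2$, and let $M$ be $L(4k,2k-1)$ or $S^3/Q_{4k}$. Every triangulation of $M$ has at least $k$ tetrahedra.
\end{proposition}

To describe the case of equality, put $\zeta=e^{\pi i/k}$ and let $G$ be the group of isometries of $S^3\subset\C^2$ generated by
\[
r(z,w)=(\zeta z,\zeta w)\qquad\text{and one of}\qquad s(z,w)=(w,\zeta z),\quad s(z,w)=(-\bar w,\bar z).
\]
With the first choice, $s^2=r$ and the eigenvalues of $s$ are $\pm e^{\pi i/2k}$, so $G\cong\Z_{4k}$ and $S^3/G=L(4k,2k+1)\cong L(4k,2k-1)$. With the second, $s^2=r^k$ and $srs^{-1}=r^{-1}$, and $G$ is $Q_{4k}$ acting by quaternion multiplication. In both cases $M=S^3/G$ is double covered by
\[
N=S^3/\langle r\rangle=L(2k,1).
\]
The points $a_i=(\zeta^i,0)$ and $b_j=(0,\zeta^j)$ divide the two coordinate circles into $2k$--gons. Their join $J$ is a $G$--invariant triangulation of $S^3$ with $4k^2$ tetrahedra. Hence $J/G$ is a triangulation of $M$ with $k$ tetrahedra.

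\begin{proposition}\label{pro:equality}
With $k$, $M$ and $G$ as above, every triangulation of $M$ with exactly $k$ tetrahedra is isomorphic to $J/G$.
\end{proposition}

The main theorem of \cite{JRT11}, stated there as Corollary~3, follows.

\begin{theorem}[Jaco--Rubinstein--Tillmann]\label{thm:main}
Let $k\ge2$. Each of $L(4k,2k-1)$ and $S^3/Q_{4k}$ has complexity $k$ and a unique minimal triangulation. This is the minimal layered triangulation for the former, and the twisted layered loop triangulation for the latter.
\end{theorem}

The original proof passes through an inequality between the complexities of an irreducible manifold and its double cover, which is neither used nor reproved here. That proof relies on 0--efficiency \cite{JR03}, on the classification of edges of degree at most five, on a census for small $k$, and on the complexity of $L(2k,1)$, whose determination in \cite{JRT09} requires an analysis of maximal layered solid tori. For even $k$, the quaternionic case can also be obtained from the $\Z_2$--Thurston norm \cite{JRT13,JRST}. This approach too rests on 0--efficiency and edges of low degree, as do its extensions by Nakamura \cite{Nak} and by Hobkirk and Spreer \cite{HS}. The proof below needs only linear algebra and textbook topology. Earlier results are quoted only in Subsection~\ref{sub:names}, to attach the usual names to $J/G$.

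Several ingredients are borrowed. Lifting to $L(2k,1)$ is the idea of \cite{JRT11}, and the colourings of edges by one and two cocycles come from \cite{JRT09} and \cite{JRT13}. The signature is the invariant of Browder and Livesay \cite{BL}, studied for general free involutions by Hirzebruch and J\"anich \cite{HJ}; the case needed is proved below. It takes the place of the minimal genus of a one-sided surface \cite{BW}. Cha \cite{Cha} used related signature invariants to obtain linear, but not sharp, bounds on complexity. What is new, to my knowledge, is the estimate of Lemma~\ref{lem:odd}, the count in Section~\ref{sec:count} and the proof of uniqueness.

\section{Signatures and edges}

Chains, cochains and (co)homology have real coefficients unless others are specified. For a possibly degenerate quadratic form $q$, let $\sigma(q)$ be the absolute value of its signature. Pulling $q$ back by a linear surjection does not change $\sigma(q)$, and restricting $q$ to a subspace of codimension $d$ changes it by at most $d$.

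Orient $N$ and take any triangulation of it. Let $\psi$ be a $\Z_2$--valued 1--cocycle representing the non-zero class in $H^1(N;\Z_2)\cong\Z_2$. An edge is \emph{even} or \emph{odd} according to the value of $\psi$ on it. The \emph{even subcomplex} $K$ consists of all simplices without odd edges; it includes every vertex.

A tetrahedron is \emph{quadrilateral} if its even edges are precisely one pair of opposite edges. Label its corners so that these edges are $ab$ and $cd$, and so that $(a,b,c,d)$ is positively oriented. For a real 1--cocycle $x$ on $K$, the product $x(ab)\,x(cd)$ does not depend on the choice of such a labelling. Define
\[
q(x)=\sum x(ab)\,x(cd),
\]
where the sum is over the quadrilateral tetrahedra.

\begin{lemma}\label{lem:signature}
The form $q$ descends to $H^1(K)$, and $\sigma(q)=k-1$. In particular, $\dim H_1(K)\ge k-1$.
\end{lemma}

\begin{proof}
We define an invariant of $N$, identify it with $\sigma(q)$, and evaluate it on one triangulation.

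\emph{The invariant.} Let $\widehat N=L(k,1)$ be the connected double cover of $N$, with covering involution $\tau$. A \emph{half} of $\widehat N$ is a compact 3--dimensional submanifold $W$ such that $W\cup\tau W=\widehat N$ and $W\cap\tau W=\partial W$. Put $F=\partial W$. Since $H^1(\widehat N)=H^2(\widehat N)=0$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:split}
H^1(F)=H^1(W)\oplus\tau^*H^1(W).
\end{equation}
Define $\beta_W(x,y)=\langle x\smile\tau^*y,[F]\rangle$ for $x,y\in H^1(W)$. This form is symmetric, because $\tau$ reverses the orientation of $F$. It is non-degenerate, because the cup product on $H^1(F)$ is non-degenerate and vanishes on each summand in \eqref{eq:split}.

Let $W_0$ and $W_1$ be two halves. As the dimension is three, we may take them to be smooth. Write $W_i=\{h_i\ge0\}$, where $h_i\tau=-h_i$ and $0$ is a regular value of $h_i$. Such functions are sections of a line bundle over $N$, so they are joined by a homotopy $h$ of sections that is transverse to zero. In $\widehat N\times[0,1]$, put $X=\{h\ge0\}$ and $Y=\{h=0\}$. Then $Y$ is a compact oriented 3--manifold with boundary $F_1-F_0$, and $H^1(Y)=H^1(X)\oplus\tau^*H^1(X)$ as before. By Poincar\'e duality, the image of $H^1(Y)$ in $H^1(\partial Y)$ is half-dimensional, and the cup product vanishes on it. The splittings commute with restriction. Hence the image of $H^1(X)$ in $H^1(W_0)\oplus H^1(W_1)$ is half-dimensional, and the non-degenerate form $(-\beta_{W_0})\oplus\beta_{W_1}$ vanishes on it. Thus $\beta_{W_0}$ and $\beta_{W_1}$ have the same signature.

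\emph{The identification.} Lift the triangulation to $\widehat N$. There $\psi$ becomes a coboundary. So the vertices can be given signs $\pm1$, reversed by $\tau$, such that an edge is odd exactly when its ends have opposite signs. Extend the signs affinely over the simplices to a function $h$. Then $W=\{h\ge0\}$ is a half. The subcomplexes $K_+$ and $K_-$ spanned by the positive and by the negative vertices each project isomorphically to $K$.

A simplex with vertices of both signs is the join of its positive and negative faces, and $F$ meets it in their product. Sliding along the join lines deformation retracts $W$ to $K_+$ and $\tau W$ to $K_-$. This identifies $H^1(W)$ with $H^1(K)$, and gives a cellular map $F\to K\times K$ under which $x\times x$ pulls back to $x\smile\tau^*x$. The cochain $x\times x$ vanishes on the triangles of $F$. The other 2--cells of $F$ are the squares $ab\times cd$ and $cd\times ab$ lying over each quadrilateral tetrahedron. Since $(a,b,c,d)$ and $(c,d,a,b)$ are both positively oriented, the product orientations of all these squares agree with one orientation of $F$, namely $\pm\partial W$. Hence $\beta_W(x,x)=\pm2q(x)$. So $q$ descends to $H^1(K)$, and $\sigma(q)$ depends on neither the triangulation nor $\psi$.

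\emph{The value.} The triangulation $J/\langle r\rangle$ of $N$ has two vertices and a loop at each. Its other edges are $u_d=a_0b_d$, and its tetrahedra are $(a_0,a_1,b_d,b_{d+1})$, where $d\in\Z_{2k}$; these are coherently oriented. Let $\psi$ be $1$ on the two loops and $d \bmod 2$ on $u_d$. Then $K$ is the graph formed by the $k$ edges $u_d$ with $d$ even. Write $x_d=x(u_d)$. The $d$th tetrahedron contributes $-x_d^2$ to $q$ if $d$ is even, and $x_{d-1}x_{d+1}$ if $d$ is odd. Therefore
\[
q(x)=-\tfrac12\sum_{d\text{ even}}(x_d-x_{d+2})^2,
\]
which is semi-definite of rank $k-1$.
\end{proof}

The four odd edges of a quadrilateral tetrahedron form a 1--cycle $ac+cb+bd+da$, defined up to sign. We call it the \emph{equator}. The next lemma bounds the signature in terms of equators.

\begin{lemma}\label{lem:odd}
Let $\mathcal E$ be a set of even edges, and let $U$ be the space of cocycles on $K$ that vanish on $\mathcal E$. Let $\mathcal Q$ be the set of quadrilateral tetrahedra with no edge in $\mathcal E$, and suppose that their equators span a space of 1--chains of dimension $\rho$. Then $\sigma(q|_U)\le\rho$.
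\end{lemma}

\begin{proof}
Choose a set $\mathcal B\subset\mathcal Q$ of $\rho$ tetrahedra whose equators form a basis of the span. Select one even edge of each, and let $U'\subset U$ consist of the cocycles that also vanish on the selected edges. Then $U'$ has codimension at most $\rho$ in $U$, and only the tetrahedra in $\mathcal Q\setminus\mathcal B$ contribute to $q|_{U'}$. It suffices to show that $\sigma(q|_{U'})=0$.

In each $t\in\mathcal Q$, span the equator by a disc $D_t$ separating the two even edges. By the choice of $\mathcal B$, there is a real 2--cycle $\sum_{t\in\mathcal Q}c_tD_t$ with $c_t=1$ for all $t\notin\mathcal B$. This cycle bounds, since $H_2(N)=0$. In other words, there is a locally constant function $f$ on the complement of the discs that jumps by $\pm c_t$ across $D_t$.

The discs meet $K$ only in vertices. So $f$ has a value $f(e)$ on each even edge $e$, and takes the same value on the three edges of any face in $K$. Therefore
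\[
x'(e)=(-1)^{\lfloor f(e)\rfloor}\,x(e)
\]
defines an automorphism $x\mapsto x'$ of $U'$. For each $t\in\mathcal Q\setminus\mathcal B$, the values of $f$ on the two even edges of $t$ differ by exactly $1$. Hence $q(x')=-q(x)$, and $q|_{U'}$ has signature zero.
\end{proof}

As an illustration, which is not needed later, the two lemmas give the lower bound of \cite{JRT09} for $L(2k,1)$. Suppose $N$ is triangulated with $T$ tetrahedra and $v$ vertices, and hence with $T+v$ edges. Choose $\psi$ to vanish on a maximal tree. By Lemma~\ref{lem:signature} there are at least $k-1$ even edges outside the tree. By Lemma~\ref{lem:odd} with $\mathcal E=\emptyset$, there are at least $k-1$ odd edges. So $T\ge 2k-3$.

\section{Lifting and counting}\label{sec:count}

Let $\tri$ be a triangulation of $M$ with $n$ tetrahedra and $v$ vertices. Its lift to $N$ has $2n$ tetrahedra and $2v$ vertices, and so $2n+2v$ edges, since $\chi(N)=0$. A maximal tree in $\tri$ lifts to two disjoint trees $\Lambda$ and $\Lambda'$. An edge \emph{crosses} if it has one end in each tree. Otherwise it is \emph{based} at one of the trees.

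Choose a cocycle $\psi_1$ that represents the non-zero class in $H^1(N;\Z_2)$ and vanishes on both trees. Changing its values on the crossing edges adds a coboundary, and gives a second such cocycle $\psi_2$. Colour the edges as follows:
\[
\begin{array}{c|cccc}
\text{colour}&0&1&2&3\\ \hline
(\psi_1,\psi_2)&(0,0)&(0,1)&(1,0)&(1,1)
\end{array}
\]
For $i=1,2$, the even edges of $\psi_i$ are those of colours $0$ and $i$. The crossing edges are those of colours $1$ and $2$. Every face is coloured $(1,2,3)$, or $(0,i,i)$ for some $i\in\{0,1,2,3\}$.

An edge $e$ based at a tree closes up through that tree to a loop $\bar e$, and $e$ has colour $3$ exactly when $\bar e$ is non-zero in $H_1(N;\Z_2)$. So the covering involution of $N\to M$ exchanges the edges of colour $3$ based at $\Lambda$ with those based at $\Lambda'$.

Let $E_i$ be the number of edges of colour $i$. For $i\ne0$, a tetrahedron has \emph{type $i$} if two opposite edges have colour $0$ and the other four have colour $i$. These four form its equator. Let $\rho_i$ be the dimension of the span of the equators of the tetrahedra of type $i$.

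\begin{lemma}\label{lem:colours}
Each of the colours $1$, $2$ and $3$ occurs, and $\rho_3\le E_3-2$.
\end{lemma}

\begin{proof}
Suppose that one of these colours is missing, so that no face is coloured $(1,2,3)$. Label the edges of colour $0$ by the identity, and those of colour $i\neq0$ by the $i$th generator $g_i$ of $\Z_2*\Z_2*\Z_2$. Every face then reads the trivial element, so the labels define a homomorphism on $\pi_1(N)$. If colour $3$ is missing, then colours $1$ and $2$ both occur, because $\psi_1$ and $\psi_2$ are non-zero; so some loop reads $g_1g_2$. If colour $3$ occurs, then it occurs at both trees. There is a crossing edge, say of colour $i$, and so some loop reads $(g_3g_i)^2$. These elements have infinite order, which is impossible since $\pi_1(N)$ is finite.

Now fix an edge $e'$ of colour $3$ based at $\Lambda'$. For every edge $e$ of colour $3$ based at $\Lambda$, the loops $\bar e$ and $\bar e'$ are disjoint and represent odd elements of $H_1(N;\Z)\cong\Z_{2k}$. The linking form of $L(2k,1)$ is $(i,j)\mapsto\pm ij/2k \bmod 1$, so the rational number $\lk(\bar e,\bar e')$ is non-zero. Thus $e\mapsto\lk(\bar e,\bar e')$ defines a non-zero linear functional on the span of these edges $e$.

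A tetrahedron of type $3$ has all its vertices in one tree. If this tree is $\Lambda$, then the tetrahedron is disjoint from $\bar e'$, and so the functional vanishes on its equator. Hence the equators of these tetrahedra span a proper subspace of the span of the edges of colour $3$ based at $\Lambda$. The same holds at $\Lambda'$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:bound}]
For $i=1,2$, let $K_i$ be the even subcomplex of $\psi_i$. It is connected, since it contains both trees and an edge of colour $i$. Put $\varepsilon=1$ if $K_1$ contains a face, and $\varepsilon=0$ otherwise.

The space of 1--cycles in $K_1$ has dimension $E_0+E_1-2v+1$. The tetrahedra of type $1$ lie in $K_1$, so their equators are boundaries in $K_1$. These equators involve only edges of colour $1$. A face in $K_1$ has one or three sides of colour $0$, so its boundary is not in their span. Lemma~\ref{lem:signature} therefore gives
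\begin{equation}\label{eq:even}
k-1\le E_0+E_1-2v+1-\rho_1-\varepsilon.
\end{equation}

Next apply Lemma~\ref{lem:odd} to $\psi_2$, taking for $\mathcal E$ the edges of colour $2$. Then $\mathcal Q$ consists of the tetrahedra of types $1$ and $3$, so $\sigma(q|_U)\le\rho_1+\rho_3$. The space $U$ has codimension at most $E_2$ among the cocycles on $K_2$. It does not contain the coboundary of the indicator function of the vertices of $\Lambda$, since colour $2$ occurs. So the image of $U$ in $H^1(K_2)$ has codimension at most $E_2-1$, and Lemma~\ref{lem:signature} gives
\begin{equation}\label{eq:odd}
k-1\le E_2-1+\rho_1+\rho_3.
\end{equation}

Add \eqref{eq:even} and \eqref{eq:odd}, and use $E_0+E_1+E_2+E_3=2n+2v$. The result is
\begin{equation}\label{eq:main}
2n\ge 2k+(E_3-2-\rho_3)+\varepsilon.
\end{equation}
By Lemma~\ref{lem:colours}, $n\ge k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:equality}]
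Suppose $n=k$. By \eqref{eq:main} and Lemma~\ref{lem:colours}, $E_3=\rho_3+2$ and $K_1$ contains no face. Exchanging $\psi_1$ and $\psi_2$ shows that $K_2$ contains no face either. So every face is coloured $(0,3,3)$ or $(1,2,3)$.

A tetrahedron with an edge of colour $0$ must then have type $3$. All four of its faces contain an edge of colour $0$, so its neighbours also have type $3$. Since $N$ is connected and colour $1$ occurs, there can be no edge of colour $0$. Hence $v=1$, $\rho_3=0$ and $E_3=2$. Let $e$ and $e'$ be the two edges of colour $3$, one at each vertex of $N$. Every face is coloured $(1,2,3)$, so every tetrahedron has $e$ and $e'$ as a pair of opposite edges, and its other four edges cross.

Sliding along join lines deformation retracts $N\setminus e'$ to $e$. Since $\pi_1(N\setminus e')\to\pi_1(N)$ is onto, $e$ generates $\pi_1(N)$. So does $e'$. Their preimages in $S^3$ are therefore two $2k$--gons $P$ and $P'$. Each tetrahedron of the lift of $\tri$ to $S^3$ has one edge in $P$ and the opposite edge in $P'$. Hence the identity map of $P\cup P'$ extends to a $G$--equivariant simplicial map
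\[
\Phi\colon S^3\longrightarrow P*P'
\]
to the abstract join, which takes tetrahedra onto tetrahedra.

The element $r^k$ is the antipodal map of $S^3$. It acts freely on $P$ and on $P'$, and hence on the 3--sphere $P*P'$. If $\Phi$ missed a point, the Borsuk--Ulam theorem would give a point $p$ with $\Phi(p)=\Phi(-p)=r^k\Phi(p)$, a contradiction. So $\Phi$ is onto. Its domain and range both have $4k^2$ tetrahedra, so it is a bijection on tetrahedra. As each face of $P*P'$ lies in exactly two tetrahedra, the face pairings correspond, and $\Phi$ is an isomorphism. Thus $\tri\cong(P*P')/G$.

The graph $P\cup P'$ is the preimage of a single loop in $M$. With its $G$--action, it is therefore the Cayley graph of $G$ with respect to a single element. This element generates the stabiliser $\langle r\rangle$ of $P$, so it is $r^j$ for some $j$ coprime to $2k$. There is an automorphism of $G$ taking $r$ to $r^j$: use $s\mapsto s^j$ in the cyclic case, and $r\mapsto r^j$, $s\mapsto s$ in the quaternionic case. It induces an isomorphism between the Cayley graphs for $r$ and $r^j$, and between the quotients of the corresponding joins. So all triangulations of $M$ with $k$ tetrahedra are isomorphic, and $J/G$ is one of them.
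\end{proof}

\subsection{The layered and twisted layered loop triangulations}\label{sub:names}

Two known constructions supply the names in Theorem~\ref{thm:main}. First, the layered solid torus whose meridian meets the boundary edges $2$, $2k-1$ and $2k+1$ times has $k$ tetrahedra, and folding its boundary along the first of these edges gives $L(4k,2k-1)$; see \cite{JR06}. So the minimal layered triangulation of this lens space has at most $k$ tetrahedra. Second, the twisted layered loop with $k$ tetrahedra is a triangulation of $S^3/Q_{4k}$; see \cite[Theorem~3.3.11]{Bur}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $J/G$ has $k$ tetrahedra, Proposition~\ref{pro:bound} shows that $M$ has complexity $k$. By Proposition~\ref{pro:equality}, $J/G$ is its only minimal triangulation. The two triangulations just recalled have at most $k$ tetrahedra, so each is isomorphic to the corresponding $J/G$.
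\end{proof}

\end{document}
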